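# A short proof of the path-representation formula for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou, Ren and Sabadini proved a path-representation formula for weak slice regular functions of several variables, for an arbitrary family of complex structures on $\mathbb R^{2n}$. We deduce it in a few lines from the classical identity theorem. Multiplication by $1-iK$ turns the restriction to the $K$-slice into an ordinary holomorphic map, so different slices can be compared directly. No extension lemma or Moore–Penrose calculus is needed, and the formula holds for every generalized inverse.

## 1. The theorem

We use the setting of [1]. Let $V=\mathbb R^{2n}$, and let $\mathcal C$ be a set of real $2n\times 2n$ matrices $K$ with $K^2=-1$. For $z=x+iy\in\mathbb C^d$ and $K\in\mathcal C$, put
$$z^K=(x_1+y_1K,\dots,x_d+y_dK).$$
The *slice-cone* $\mathcal W^d_{\mathcal C}$ is the set of all these points. A real point $x^K=x$ does not depend on $K$.

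A set $\Omega\subset\mathcal W^d_{\mathcal C}$ is *slice-open* if
$$U_K=\{z\in\mathbb C^d: z^K\in\Omega\}$$
is open for every $K\in\mathcal C$. A function $f:\Omega\to V$ is *weak slice regular* if each map $f_K(z)=f(z^K)$ is real differentiable on $U_K$ and satisfies $(\partial_{x_j}+K\partial_{y_j})f_K=0$. Equivalently,
$$\partial_{y_j}f_K=K\,\partial_{x_j}f_K\qquad(j=1,\dots,d).\tag{1}$$

Throughout, $\Omega$ is slice-open and $\gamma:[0,1]\to\mathbb C^d$ is a continuous path with $\gamma(0)\in\mathbb R^d$. Write $\gamma^K(t)=\gamma(t)^K$, and let $\mathcal C(\gamma,\Omega)$ be the set of $K\in\mathcal C$ for which $\gamma^K$ lies in $\Omega$.

The block row $(1,K):V^2\to V$ sends $(a,b)$ to $a+Kb$. For $J=(J_1,\dots,J_k)$, put
$$\zeta=\zeta(J)=\begin{pmatrix}1&J_1\\ \vdots&\vdots\\ 1&J_k\end{pmatrix}:V^2\to V^k,
\qquad
f\circ\gamma^J=\begin{pmatrix}f\circ\gamma^{J_1}\\ \vdots\\ f\circ\gamma^{J_k}\end{pmatrix}.$$

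**Theorem 1.** *Let $f:\Omega\to V$ be weak slice regular, and let $I,J_1,\dots,J_k\in\mathcal C(\gamma,\Omega)$ satisfy*
$$\ker\zeta=\bigcap_{\ell=1}^k\ker(1,J_\ell)\subset\ker(1,I).\tag{2}$$
*Then, for every real linear map $G:V^k\to V^2$ with $\zeta G\zeta=\zeta$,*
$$f\circ\gamma^I=(1,I)\,G\,(f\circ\gamma^J).\tag{3}$$

The main theorem of [1], Theorem 6.1 there, is the case
$$G=\zeta^+(J):=(D\zeta)^+D.$$
Here $M^+$ denotes the Moore–Penrose inverse of $M$, and $D$ is an invertible matrix built from bases adapted to the $J_\ell$. This $G$ is admissible: take $M=D\zeta$ in the defining identity $MM^+M=M$ and cancel $D$ on the left. Thus Theorem 1 contains that theorem at full strength.

## 2. Previous results and what is new

The two-slice representation formula on axially symmetric quaternionic slice domains is due to Colombo, Gentili, Sabadini and Struppa [2]. Without axial symmetry, Dou, Ren and Sabadini proved a path version [3], and Gentili and Stoppato proved a local version [4]. Dou, Ren, Sabadini and Yang treated several octonionic variables [5].

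In these settings $J_1-J_2$ is invertible whenever $J_1\ne J_2$. This fails for general complex structures, for example those coming from the sedenions. The general theorem was proved in [1] and is used in [6, 7]. The proof in [1] is the only one I know at this generality. All numbering and comparisons below refer to its November 2020 arXiv version.

That proof follows the classical plan of showing that the right side of (3) is holomorphic for the complex structure $I$. For this it establishes the intertwining relation
$$I\,(1,I)\zeta^+(J)=(1,I)\zeta^+(J)\operatorname{diag}(J_1,\dots,J_k).\tag{4}$$
This requires adapted bases, the weight $D$, and the behaviour of the Moore–Penrose inverse under orthogonal maps [1, Propositions 2.4, 2.7 and 5.2]. Relation (4) yields an extension lemma [1, Lemma 5.4], and the identity theorem finishes the proof.

**The new point is that (4), and everything used to obtain it, can be omitted.** We write each $f_K$ as the real part of a holomorphic map into one fixed space $\mathbb C^{2n}$. Every constant matrix preserves holomorphy there, so there is no commutation relation to check. This gives:

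- a shorter proof, valid for every generalized inverse $G$;
- a direct proof that weak slice regular functions are path-slice;
- a description of all constant-coefficient linear relations between the values on different slices along a path.

Two steps are shared with [1]: continuation from the real points, and the one-line kernel argument of its Proposition 5.3. Both are proved below. The operators $\frac12(1\mp iK)$ are the classical projections onto vectors of type $(1,0)$ and $(0,1)$. Bisi and Winkelmann [8, §4] use them to describe stem functions on symmetric domains. Mongodi [9] develops the study of slice regular functions through ordinary holomorphic maps.

## 3. The proof

We use two textbook facts. First, a real differentiable map into $\mathbb C^m$ that satisfies the Cauchy–Riemann equations is holomorphic. Second, a holomorphic map $H$ on a connected open set $U\subset\mathbb C^d$ is zero if it vanishes on $U\cap\mathbb R^d\ne\varnothing$. Indeed, at a real point $p\in U$ we have $\partial_z^\alpha H(p)=\partial_x^\alpha H(p)=0$ for every $\alpha$, so the identity theorem applies.

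**Lemma 2.** *Let $K_0,\dots,K_k\in\mathcal C(\gamma,\Omega)$, and let $B_0,\dots,B_k$ be real $m\times 2n$ matrices with*
$$\sum_\ell B_\ell=0,\qquad \sum_\ell B_\ell K_\ell=0.\tag{5}$$
*Then $\sum_\ell B_\ell\,(f\circ\gamma^{K_\ell})=0$ for every weak slice regular $f:\Omega\to V$.*

*Proof.* Since $(1-iK)K=i(1-iK)$, equation (1) shows that
$$F_K=(1-iK)f_K:U_K\to\mathbb C^{2n}$$
satisfies $\partial_{y_j}F_K=i\,\partial_{x_j}F_K$. So $F_K$ is holomorphic, and its real part is $f_K$.

Let $U$ be the component of the open set $\bigcap_\ell U_{K_\ell}$ that contains $\gamma$. The map $H=\sum_\ell B_\ell F_{K_\ell}$ is holomorphic on $U$. At every real point $x\in U$, (5) gives
$$H(x)=\Big(\sum_\ell B_\ell-i\sum_\ell B_\ell K_\ell\Big)f(x)=0.$$
Since $\gamma(0)$ is such a point, $H=0$ on $U$. Take real parts along $\gamma$. ∎

*Proof of Theorem 1.* We have $\zeta(G\zeta-1)=0$, so (2) gives $(1,I)(G\zeta-1)=0$. Writing $(1,I)G=(B_1,\dots,B_k)$, this says
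$$\sum_{\ell=1}^kB_\ell=1,\qquad\sum_{\ell=1}^kB_\ell J_\ell=I.$$
Apply Lemma 2 with $B_0=-1$, $K_0=I$, and $K_\ell=J_\ell$ for $\ell\ge1$. ∎

This completes the proof of the main theorem.

## 4. Consequences and sharpness

### The other forms of the formula

If (2) holds for every $I\in\mathcal C(\gamma,\Omega)$, then $J$ is called a *slice-solution*, and Theorem 1 gives [1, Corollary 6.10].

If $k=2$ and $J_1-J_2$ is invertible, then the square matrix $\zeta$ is injective. So (2) is automatic and $G=\zeta^{-1}$. This is the two-slice formula [1, Corollary 6.11].

Now let $A$ be a finite-dimensional unital real algebra, not necessarily associative, and write $L_u$ for left multiplication by $u$. Take $V=A$ and $\mathcal C=\{L_u:L_u^2=-1\}$, assumed nonempty. The map $u\mapsto L_u$ is injective and sends $x+yu$ to $x+yL_u$. It identifies the slices and Cauchy–Riemann equations of $A$ with those of Section 1. Theorem 1 therefore gives the path-representation theorems for algebras in [1, §§7–9], including the sedenions.

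### Weak slice regular functions are path-slice

In [1, Corollary 6.9] this is obtained by constructing slice-solutions and comparing three notions of sliceness. It also follows directly from Lemma 2.

**Corollary 3.** *If $f$ is weak slice regular, there are $a,b\in V$, depending on $f$ and $\gamma$, such that*
$$f(\gamma^K(1))=a+Kb\qquad\text{for all }K\in\mathcal C(\gamma,\Omega).$$

*Proof.* This is a possibly infinite system of scalar linear equations in the unknown $(a,b)\in V^2$. By Lemma 2 with $m=1$, every finite linear relation among its coefficient rows also holds among the prescribed values. Sending each row to its prescribed value therefore defines a linear functional on a subspace of $(V^2)^*$. Extend it to $(V^2)^*$. Since $V^2$ is finite-dimensional, the extension is evaluation at some $(a,b)$, which solves the system. ∎

### The algebraic hypotheses are necessary

If $\gamma$ lies in $\mathbb R^d$, all the paths $\gamma^K$ coincide. In every other case, conditions (5) and (2) are sharp.

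**Proposition 4.** *Suppose that $\gamma(t)\notin\mathbb R^d$ for some $t$.*

1. *If the conclusion of Lemma 2 holds for every weak slice regular $f$, then (5) holds.*
2. *If $I,J_1,\dots,J_k\in\mathcal C(\gamma,\Omega)$ violate (2), then some weak slice regular $f$ vanishes at every $\gamma^{J_\ell}(t)$ but not at $\gamma^I(t)$.*

*Proof.* Choose $j$ with $\gamma_j(t)=u+iv$, where $u,v$ are real and $v\ne0$. For $a,b\in V$, the affine function
$$f(q)=a+v^{-1}(q_j-u)\,b$$
is weak slice regular on the whole cone, and $f(\gamma^K(t))=a+Kb$ for every $K$.

For the first claim, we obtain $\sum_\ell B_\ell(a+K_\ell b)=0$ for all $a,b$, which is (5). For the second, choose $(a,b)\in\ker\zeta\setminus\ker(1,I)$. ∎

### The intertwining relation can fail

Theorem 1 includes choices of $G$ for which the analogue of (4) is false. Take $J_1=J_2=I$, let $P$ be a real matrix that does not commute with $I$, and put
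$$G=\begin{pmatrix}P&1-P\\0&0\end{pmatrix}.$$
Then $\zeta G\zeta=\zeta$ and $(1,I)G=(P,\,1-P)$, whereas (4) would require $IP=PI$. So the proof in Section 3 does not use (4), even implicitly.
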